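\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\pmo}{\{\pm 1\}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ham}{\textsc{Ham}}
\DeclareMathOperator{\Sens}{Sens}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\wt}{wt}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\title{Degree and Directed Sensitivity: the same tails from weaker hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan, Servedio, Tal and Wigderson proved that a Boolean function of maximum sensitivity $s$ can be $\eps$-approximated in $\ell_2$, under the uniform distribution, by a polynomial of degree $O(s\log(1/\eps))$.

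We show that the same degree suffices under either of two much weaker hypotheses. The first bounds only the \emph{directed sensitivity}, the number of sensitive coordinates that can be flipped from $0$ to $1$. The second allows the function to be an OR of arbitrarily many functions of sensitivity $s$. In both cases the bound is optimal for all $s$ and all small $\eps$. Both results follow from one theorem about arbitrary product distributions. For the $p$-biased distribution and directed sensitivity $s$ it gives degree $O(\log(1/\eps)/\log(1+1/(ps)))$, which is optimal in all three parameters. Under the original hypothesis we also prove a pointwise version of the Fourier tail bound.

The proofs rest on a Kraft-type inequality for minimal sensitive blocks and on a weighted count of the subcubes on which a function is evasive. They also yield a switching lemma that contains, up to constants, both H\aa stad's lemma and the switching lemma for low-sensitivity functions.
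\end{abstract}

\section{Introduction}\label{sec:intro}

For $f:\zo^n\to\pmo$ and $x\in\zo^n$, let $\Sens(f,x)$ be the set of coordinates whose flip at $x$ changes the value of $f$. The \emph{sensitivity} of $f$ is $s(f)=\max_x|\Sens(f,x)|$. A bound on this local quantity has strong global consequences. Huang \cite{Huang} proved that $\deg(f)\le s(f)^2$. Before that, Gopalan, Servedio, Tal and Wigderson had shown that linear degree is enough if a small error is allowed.

\begin{Thm}[{\cite[Theorem 1.2]{GSTW}}]\label{thm:gstw}
For every Boolean function $f$ and $\eps>0$ there is a polynomial $P$ of degree $O(s(f)\log(1/\eps))$ with $\E[(f-P)^2]\le\eps$ under the uniform distribution.
\end{Thm}

The hypothesis is restrictive. A DNF of width $w$ has approximators of degree $O(w\log(1/\eps))$ \cite{LMN,Mansour}, although its sensitivity can be as large as $n$. In this paper we weaken the hypothesis in two ways and lose nothing in the conclusion.

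The first is to count sensitive edges in one direction only. For a \emph{center} $c\in\zo^n$ put
\[
s^c(f)=\max_x\,|\{i\in\Sens(f,x): x_i=c_i\}|,\qquad \vec s(f)=\min_c s^c(f).
\]
We call $\vec s(f)$ the \emph{directed sensitivity} of $f$. For the center $0=0^n$, only flips from $0$ to $1$ are counted. Always $\vec s(f)\le s(f)$, and the gap is unbounded: the AND of $n$ variables has $\vec s=1$ and $s=n$. The second way is to ask only that $f$ be covered by functions of low sensitivity, with no limit on their number. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $s\ge1$ be an integer, and suppose that $f:\zo^n\to\pmo$ satisfies one of these conditions:
\begin{itemize}
\item[(a)] $\vec s(f)\le s$;
\item[(b)] $f^{-1}(1)$ is a union of sets whose indicator functions have sensitivity at most $s$.
\end{itemize}
Then for every $\eps\in(0,1)$ there is a polynomial $P$ of degree at most $25\,s\ln(2/\eps)$ with $\E[(f-P)^2]\le\eps$ under the uniform distribution. Conversely, for every $s$ and every $\eps\le1/50$, some function satisfying both (a) and (b) requires degree $\Omega(s\log(1/\eps))$.
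\end{Thm}

Each of the two cases contains Theorem~\ref{thm:gstw}, and case (b) also contains the bound for DNFs. The form of the relaxation matters. If one bounds the sensitivity only on $f^{-1}(1)$, or only on $f^{-1}(-1)$, the conclusion is false (Lemma~\ref{lem:ham}).

\subsection{Product distributions and a pointwise bound}

Theorem~\ref{thm:main} is a special case of a statement about an arbitrary product distribution $\mu$, with $p_i=\Pr_\mu[x_i=1]\in(0,1)$. Let $q_i(x)=\Pr_{y\sim\mu}[y_i\ne x_i]$, and weigh each sensitive coordinate by this probability:
\[
s_\mu(f)=\max_x\sum_{i\in\Sens(f,x)}q_i(x),\qquad
s^c_\mu(f)=\max_x\sum_{\substack{i\in\Sens(f,x)\\ x_i=c_i}}q_i(x).
\]
For uniform $\mu$ these are $s(f)/2$ and $s^c(f)/2$.

\begin{Def}\label{def:list}
Let $\sigma>0$. A \emph{$\sigma$-list} for $\mu$ consists of tests $g_1,\dots,g_M:\zo^n\to\zo$ with $g_M\equiv1$, outputs $h_1,\dots,h_M:\zo^n\to\pmo$, and centers $c^1,\dots,c^M$, such that
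\[
s_\mu(g_j)\le\sigma\quad\text{and}\quad s^{c^j}_\mu(h_j)\le\sigma\qquad\text{for all }j.
\]
It computes the function $f(x)=h_{j(x)}(x)$, where $j(x)=\min\{j:g_j(x)=1\}$.
\end{Def}

Case (a) above corresponds to $M=1$, and case (b) to constant outputs. The length $M$ is unrestricted.

\begin{Thm}\label{thm:general}
If $f$ is computed by a $\sigma$-list for $\mu$, then its Fourier coefficients with respect to $\mu$ satisfy
\[
\sum_{S\subseteq[n]}\Big(1+\frac1{48\sigma}\Big)^{|S|}\hat f(S)^2\le2.
\]
Hence for every $\eps\in(0,1)$ there is a polynomial $P$ with $\E_\mu[(f-P)^2]\le\eps$ and
\[
\deg(P)\le\frac{\ln(2/\eps)}{\ln(1+1/(48\sigma))}\le\frac{48\ln(2/\eps)}{\ln(1+1/\sigma)}.
\]
\end{Thm}

For example, let $\mu_p$ be the distribution with all $p_i=p$, and suppose that $s^0(f)\le s$. This holds in particular when $s(f)\le s$. Then we may take $\sigma=ps$. The degree is $O(ps\log(2/\eps))$ when $ps\ge1$, and $O(\log(2/\eps)/\log(1/(ps)))$ when $ps\le1/2$. Corollary~\ref{cor:tight} gives a matching lower bound for every $p$, every $s$ and every $\eps\le1/50$.

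Under the original hypothesis we can also strengthen the norm. Up to constants, Theorem~\ref{thm:gstw} says that $f$ stays bounded in $\ell_2$ when its $k$-th Fourier level is multiplied by $(1+\Omega(1/s))^k$. In fact it stays bounded at every point.

\begin{Thm}\label{thm:pointwise}
Let $s(f)\le s$ with $s\ge1$, and let $f^{=k}$ be the degree-$k$ part of $f$ under the uniform distribution. Then for every $x\in\zo^n$,
\[
\Big|\sum_{k\ge0}\Big(1+\frac1{3s}\Big)^kf^{=k}(x)\Big|\le2.
\]
\end{Thm}

One cannot ask instead for a polynomial of degree $O(s)$ that is close to $f$ at every point. Bun and Thaler \cite{BT} showed that the degree needed for this can be nearly quadratic in certificate complexity, and hence in sensitivity.

\subsection{Blocks, trees and evasive subcubes}

As in \cite{GSTW}, we bound the Fourier tail by counting the subcubes on which $f$ has full decision tree depth. We describe such a subcube by a starting point and a sequence of moves, each of which reveals some of the free coordinates. For ordinary sensitivity, \cite{GSTW} use moves along trees of sensitive edges.

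With directed sensitivity this count fails, since a vertex may have any number of sensitive edges pointing toward the center. We start at the corner of the subcube nearest to the center and move by \emph{minimal sensitive blocks}. The difficulty is to count these blocks, because the path to a block uses edges that are not sensitive. Lemma~\ref{lem:kraft} shows that there are at most $e\ell s^\ell$ of size $\ell$. Its proof runs a random deletion process and shows that each block is the output with substantial probability.

For lists we have to identify the relevant test, and we cannot afford to name it. We take the first test that does not vanish on the subcube, and we start at a point that satisfies it. The point then names the test, as in Razborov's proof \cite{Razborov} of H\aa stad's lemma \cite{Hastad}. Later moves change the other coordinates of the starting point, so we need a piece of the test that survives such changes. The shift-invariant trees (``orchards'') of \cite{GSTW} provide one.

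\subsection{Some perspective on earlier work}

For ordinary sensitivity and the uniform distribution, the best published upper bound that we know is the minimum of Theorem~\ref{thm:gstw} and Huang's bound. The lower bound in \cite{GSTW} is smaller by a factor of $\log\log(1/\eps)$ in the range $\eps\ge s^{-s}$. We do not address that gap. Our gain is in the hypothesis, the distribution and the norm, and for our larger classes no gap remains. Lovett, Tal and Zhang \cite{LTZ} generalized \cite{GSTW} in another way. They bounded the $k$-th moment of the Fourier degree by $k^{O(k)}$ times the $k$-th moment of the ordinary sensitivity, under the uniform distribution.

Kenyon and Kutin \cite{KK} bounded the number of \emph{disjoint} sensitive blocks of a given size. Chakraborty and G\'al \cite{CG} recently proved nearly tight bounds on the number of \emph{all} minimal sensitive blocks in terms of $s(f)$ and the block size. Theirs is the closest work to Lemma~\ref{lem:kraft}, and we claim no priority for the undirected, unweighted count. What we need is a directed and weighted inequality. Our proof of it is related to the satisfiability coding lemma \cite{PPZ} and to the pointwise noise stability of low-sensitivity functions \cite{GNSTW}.

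Directed sensitivity is the single-coordinate analogue of the monotone block sensitivity studied by Knop, Lovett, McGuire and Yuan \cite{KLMY}. Sparse monomial expansions and decision lists also appear in structure theorems for the biased cube \cite{DFH,FM}. The passage from derivatives to Fourier tails follows Tal \cite{Tal}, and our lower bound uses the standard read-once DNF.

\paragraph*{Organization.} Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:blocks} and~\ref{sec:trees} treat blocks and trees. Section~\ref{sec:conc} combines them to prove the theorems above and discusses tightness. Applications are in Section~\ref{sec:apps}, examples in Section~\ref{sec:ex}, and open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelims}

\noindent{\bf Fourier expansions.} The functions $\phi_S(x)=\prod_{i\in S}(x_i-p_i)/\sqrt{p_i(1-p_i)}$ form an orthonormal basis for $\mu$. We write $f=\sum_S\hat f(S)\phi_S$ and $\W^{\ge k}[f]=\sum_{|S|\ge k}\hat f(S)^2$. Let $\deg_\eps(f)$ be the least degree of a polynomial $P$ with $\E_\mu[(f-P)^2]\le\eps$. This is the least integer $D$ with $\W^{\ge D+1}[f]\le\eps$. We write $x\oplus A$ for $x$ with the coordinates in $A$ flipped.

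\medskip
\noindent{\bf Subcubes.} A subcube $Q$ has a set $S$ of free coordinates, and $\dim Q=|S|$. Its \emph{weight} is
\begin{equation}\label{eq:wt}
\wt(Q)=\mu(Q)\prod_{i\in S}p_i(1-p_i)=\mu(x)\prod_{i\in S}q_i(x)\qquad\text{for any }x\in Q.
\end{equation}
Let $\dt$ denote decision tree depth. We say that $f$ is \emph{evasive} on $Q$ if $\dt(f|_Q)=\dim Q$. This includes the case that $Q$ is a point. A decision tree may begin by querying any $L\subseteq S$. So some assignment to $L$ gives a subcube $Q'\subseteq Q$ with
\begin{equation}\label{eq:dt}
\dt(f|_{Q'})\ge\dt(f|_Q)-|L|.
\end{equation}
In particular, if $f$ is evasive on $Q$ then it is evasive on this $Q'$.

\medskip
\noindent{\bf Derivatives.} Let $D_if=f|_{x_i=1}-f|_{x_i=0}$ and $D_S=\prod_{i\in S}D_i$. On a subcube $Q$ with free set $S$ the function $D_Sf$ is constant, and we call its value $D_Qf$. This value is the coefficient of the top monomial of $f|_Q$. It satisfies $|D_Qf|\le2^{\dim Q}$, and it vanishes unless $f$ is evasive on $Q$.

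\begin{Lem}\label{lem:identity}
For every $z>0$,
\[
\sum_R(1+z)^{|R|}\hat f(R)^2\le\sum_{Q:\ f\text{ evasive on }Q}(4z)^{\dim Q}\wt(Q).
\]
\end{Lem}
\begin{proof}
We have $D_S\phi_R=\phi_{R\setminus S}\prod_{i\in S}(p_i(1-p_i))^{-1/2}$ if $S\subseteq R$, and $D_S\phi_R=0$ otherwise. By Parseval's identity,
\[
\sum_{R\supseteq S}\hat f(R)^2=\E_\mu[(D_Sf)^2]\prod_{i\in S}p_i(1-p_i)=\sum_{Q\text{ with free set }S}\wt(Q)(D_Qf)^2.
\]
Multiply by $z^{|S|}$, sum over $S$, and use the two properties of $D_Qf$ stated above.
\end{proof}

\section{Minimal sensitive blocks}\label{sec:blocks}

A set $B$ is a \emph{minimal sensitive block} of $h$ at $x$ if $h(x\oplus B)\ne h(x)$ and $h(x\oplus A)=h(x)$ for every $A\subsetneq B$. In the next lemma we view inputs as sets and take $x=\emptyset$.

\begin{Lem}\label{lem:kraft}
Let $I$ be a finite set with weights $w_i>0$, let $\sigma>0$, and let $h:2^I\to\pmo$. Suppose that
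\begin{equation}\label{eq:up}
\sum_{i\in I\setminus W:\ h(W\cup\{i\})\ne h(W)}w_i\le\sigma\qquad\text{for every }W\subseteq I.
\end{equation}
Let $\mathcal B$ be the family of minimal sensitive blocks of $h$ at $\emptyset$. Then for every $\theta\in(0,1)$,
\[
\sum_{B\in\mathcal B}\ \prod_{i\in B}\frac{\theta w_i}{\sigma}\le\frac\theta{1-\theta}.
\]
\end{Lem}

\begin{proof}
Define $T$ by $e^{-\sigma T}=1-\theta$. Give each $i\in I$ an independent exponential time $\tau_i$ of rate $w_i$. These times are almost surely distinct. Consider the following procedure. Start with $Y=\{i:\tau_i\le T\}$ and examine its elements in decreasing order of $\tau_i$. Delete $i$ from the current set if this leaves the value of $h$ unchanged, and keep it otherwise. Output the final set. We will show that for every $B\in\mathcal B\cup\{\emptyset\}$,
\begin{equation}\label{eq:output}
\Pr[\text{the output is }B]\ge(1-\theta)\prod_{i\in B}\frac{\theta w_i}\sigma.
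\end{equation}
These events are disjoint, so summing \eqref{eq:output} over $B$ proves the lemma.

Fix $B$, and let $W_t=\{j\in I\setminus B:\tau_j\le t\}$. Let $\mathcal E$ be the event that
\begin{enumerate}
\item $\tau_i\le T$ for all $i\in B$;
\item $h(B\cup W_t)=h(B)$ for all $t\le T$;
\item $h((B\setminus\{i\})\cup W_t)=h(B\setminus\{i\})$ for all $i\in B$ and all $t\le\tau_i$.
\end{enumerate}

\paragraph{On $\mathcal E$ the output is $B$.} We check by induction that when the element with time $t$ is examined, the current set is $B\cup W_t$. This holds at the start by condition 1. If the element is outside $B$, it is deleted by condition 2. If the element is $i\in B$, then conditions 2 and 3 show that deleting it would change the value from $h(B)$ to $h(B\setminus\{i\})$. These values differ by the minimality of $B$, so $i$ is kept.

\paragraph{The probability of $\mathcal E$.} Condition on values $\tau_i\le T$ for $i\in B$. The process $W_t$ is a Markov chain that adds each missing $j\in I\setminus B$ at rate $w_j$. Kill it at the first jump that violates condition 2 or 3, and let $u(t)$ be the probability that it is alive at time $t$.

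Suppose that it is alive at time $t$, in state $W$. By \eqref{eq:up}, the jumps that change $h(B\cup W)$ have total rate at most $\sigma$. Now let $i\in B$ have $\tau_i\ge t$. Adding $i$ to $(B\setminus\{i\})\cup W$ changes the value of $h$, because the chain is alive. So by \eqref{eq:up}, the jumps that change $h((B\setminus\{i\})\cup W)$ have total rate at most $\sigma-w_i$. Thus, for all but finitely many $t\in[0,T]$,
\[
u'(t)\ge-\Big(\sigma+\sum_{i\in B:\ \tau_i\ge t}(\sigma-w_i)\Big)u(t).
\]
It follows that $u(T)\ge\exp(-\sigma T-\sum_{i\in B}(\sigma-w_i)\tau_i)$. Integrating against the densities of the $\tau_i$ gives
\[
\Pr[\mathcal E]\ge e^{-\sigma T}\prod_{i\in B}\int_0^Tw_ie^{-w_it}e^{-(\sigma-w_i)t}\,dt=(1-\theta)\prod_{i\in B}\frac{\theta w_i}\sigma.
\]
This proves \eqref{eq:output}.
\end{proof}

With unit weights and $\theta=1-1/\ell$, the lemma shows that a function with $s^0(h)\le s$ has at most $e\ell s^\ell$ minimal sensitive blocks of size $\ell\ge2$ at $0^n$. The AND of $\ell$ disjoint ORs of size $s$ has exactly $s^\ell$.

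\section{Sensitive trees}\label{sec:trees}

Following \cite{GSTW}, a \emph{sensitive tree} of $g$ is a tree in the hypercube whose edges are all sensitive for $g$ and lie in pairwise distinct directions. We write $\ell(T)$ for the set of these directions, and call $T$ \emph{nontrivial} if it has an edge.

\begin{Lem}\label{lem:treecount}
If $s_\mu(g)\le\sigma$, then for every point $y$,
\[
\sum_T\ \prod_{i\in\ell(T)}\frac{q_i(y)}{6\sigma}\le\frac14,
\]
where $T$ ranges over the nontrivial sensitive trees of $g$ that contain $y$.
\end{Lem}
\begin{proof}
Let $t_d(y)$ be the same sum over the trees of height at most $d$ when rooted at $y$, now including the one-vertex tree. We show by induction that $t_d(y)\le5/4$ for all $y$. Clearly $t_0(y)=1$. A tree rooted at $y$ is determined by a subset of $\Sens(g,y)$ and, for each $i$ in that subset, a subtree rooted at $y\oplus\{i\}$. This subtree does not use direction $i$, so its product is the same whether computed at $y$ or at $y\oplus\{i\}$. Therefore
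\[
t_{d+1}(y)\le\prod_{i\in\Sens(g,y)}\Big(1+\frac{q_i(y)}{6\sigma}\cdot\frac54\Big)\le e^{5/24}<\frac54.\qedhere
\]
\end{proof}

The next lemma is the existence of orchards \cite[Corollary 4.7]{GSTW}. We include the short proof.

\begin{Lem}\label{lem:orchard}
Let $Q$ be a subcube with free set $S$, and let $T$ be a sensitive tree of $g$ inside $Q$ with as many edges as possible. Then $g(v\oplus A)=g(v)$ for every vertex $v$ of $T$ and every $A\subseteq S\setminus\ell(T)$.
\end{Lem}
\begin{proof}
Suppose not. Take a smallest $A$ for which the claim fails at some vertex, and let $i\in A$. Then $T\oplus(A\setminus\{i\})$ is a sensitive tree inside $Q$ with the same directions as $T$, and one of its vertices is sensitive to $i$. Adding that edge gives a larger sensitive tree inside $Q$, a contradiction.
\end{proof}

\section{Fourier concentration}\label{sec:conc}

In Sections~\ref{sec:expl} and~\ref{sec:evasive} we fix a $\sigma$-list for $\mu$ that computes $f$.

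\subsection{Explorations}\label{sec:expl}

\begin{Def}
Let $y\in\zo^n$ and $j=j(y)$. A \emph{move} from $y$ is one of the following.
\begin{itemize}
\item A \emph{tree move} is a nontrivial sensitive tree $T$ of $g_j$ that contains $y$, together with a set $A\subseteq L$, where $L=\ell(T)$.
\item A \emph{block move} is a minimal sensitive block $L$ of $h_j$ at $y$ with $L\subseteq\{i:y_i=c^j_i\}$, together with a set $A\subseteq L$.
\end{itemize}
The move has \emph{support} $L$ and ends at $y\oplus A$. An \emph{exploration} from $x$ is a possibly empty sequence of moves with pairwise disjoint supports, where the first move starts at $x$ and each later move starts where the previous one ends. Its support is the union of the supports of its moves.
\end{Def}

There are few explorations from any one point.

\begin{Lem}\label{lem:few}
For every $x$,
\[
\sum_{X}\ \prod_{i\in L(X)}\frac{q_i(x)}{12\sigma}\le2,
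\]
where $X$ ranges over the explorations from $x$ and $L(X)$ is the support of $X$. The empty exploration contributes $1$.
\end{Lem}
\begin{proof}
Give a move from $y$ with support $L$ the value $\prod_{i\in L}q_i(y)/(12\sigma)$. Summing over the $2^{|L|}$ choices of $A$ replaces $12$ by $6$. So the tree moves from $y$ have total value at most $1/4$, by Lemma~\ref{lem:treecount}.

For block moves, let $j=j(y)$. Apply Lemma~\ref{lem:kraft} to the function $W\mapsto h_j(y\oplus W)$ on subsets of $I=\{i:y_i=c^j_i\}$, with $w_i=q_i(y)$ and $\theta=1/6$. Condition \eqref{eq:up} holds because $s^{c^j}_\mu(h_j)\le\sigma$. So the block moves have total value at most $1/5$, and all moves from $y$ together have value at most $1/2$.

In an exploration from $x$, the coordinates in the support of a move have not been changed by earlier moves. So the term of the exploration equals the product of the values of its moves. The explorations with $r$ moves therefore contribute at most $2^{-r}$.
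\end{proof}

For a subcube $Q$, let $j(Q)$ be the least $j$ such that $g_j$ is not identically zero on $Q$.

\begin{Lem}\label{lem:step}
Let $Q$ have free set $S$, and suppose that $g_{j(Q)}$ is not constant on $Q$. Then there are a nonempty $L\subseteq S$ and an $r\in\zo^L$ with the following property. For every $x\in Q$ with $x_L=r$ and every $A\subseteq L$, there is a tree move from $x$ to $x\oplus A$ with support $L$.
\end{Lem}
\begin{proof}
Let $j=j(Q)$, and let $T$ be a largest sensitive tree of $g_j$ inside $Q$. It is nontrivial, so it has a vertex $v$ with $g_j(v)=1$. Put $L=\ell(T)$ and $r=v_L$. Any $x\in Q$ with $x_L=r$ equals $v\oplus A'$ for some $A'\subseteq S\setminus L$. By Lemma~\ref{lem:orchard}, $g_j(x)=1$, and $T\oplus A'$ is a sensitive tree of $g_j$ that contains $x$. The earlier tests vanish on $Q$, so $j(x)=j$.
\end{proof}

\begin{Lem}\label{lem:exists}
If $f$ is evasive on a subcube $Q$ with free set $S$, then some exploration from a point of $Q$ has support exactly $S$.
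\end{Lem}
\begin{proof}
Let $j=j(Q)$. We use induction on $|S|$, and prove one extra assertion: if $g_j\equiv1$ on $Q$, then the exploration can start at the point of $Q$ that agrees with $c^j$ on $S$. If $S=\emptyset$ we take the empty exploration. Assume that $S\ne\emptyset$.

\medskip\noindent{\bf Case 1: $g_j\equiv1$ on $Q$.} Then $j(y)=j$ and $f(y)=h_j(y)$ for all $y\in Q$. Let $x\in Q$ agree with $c^j$ on $S$. Since $f$ is not constant on $Q$, the set $S$ contains a minimal sensitive block $L$ of $h_j$ at $x$. By \eqref{eq:dt}, some assignment to $L$ gives a subcube $Q'$ on which $f$ is evasive. Choose $A\subseteq L$ with $x\oplus A\in Q'$. Now $j(Q')=j$, the test $g_j$ is identically $1$ on $Q'$, and $x\oplus A$ agrees with $c^j$ on $S\setminus L$. By induction there is an exploration from $x\oplus A$ with support $S\setminus L$. Put the block move $(L,A)$ in front of it.

\medskip\noindent{\bf Case 2: $g_j$ is not constant on $Q$.} Take $L$ and $r$ from Lemma~\ref{lem:step}. Again some assignment to $L$ gives a subcube $Q'$ on which $f$ is evasive. By induction there is an exploration with support $S\setminus L$ from some $x'\in Q'$. Let $x$ be $x'$ with its coordinates in $L$ reset to $r$. Lemma~\ref{lem:step} gives a move from $x$ to $x'$ with support $L$. Put this move in front.
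\end{proof}

\subsection{Counting evasive subcubes}\label{sec:evasive}

\begin{Lem}\label{lem:evasive}
We have
\[
\sum_{Q:\ f\text{ evasive on }Q}\frac{\wt(Q)}{(12\sigma)^{\dim Q}}\le2.
\]
\end{Lem}
\begin{proof}
Assign to each such $Q$ a point $x\in Q$ and an exploration $X$ from $x$, as in Lemma~\ref{lem:exists}. The pair $(x,X)$ determines $Q$, which is the subcube through $x$ with free set $L(X)$. By \eqref{eq:wt} and Lemma~\ref{lem:few}, the sum is at most
\[
\sum_x\mu(x)\sum_X\prod_{i\in L(X)}\frac{q_i(x)}{12\sigma}\le2.\qedhere
\]
\end{proof}

In particular we obtain the switching lemma \cite[Lemma 5.5]{GSTW} for a larger class of functions.

\begin{Cor}\label{cor:rkn}
Let $\mu$ be uniform and $\sigma=s/2$. For $1\le k\le n$, the function $f$ is evasive on a uniformly random $k$-dimensional subcube with probability at most $(24s)^k/\binom nk$.
\end{Cor}
\begin{proof}
The single points contribute $1$ to the sum in Lemma~\ref{lem:evasive}. So the $k$-dimensional subcubes on which $f$ is evasive have total weight at most $(6s)^k$. There are $\binom nk2^{n-k}$ subcubes of dimension $k$, and each has weight $2^{-n-k}$.
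\end{proof}

\subsection{Fourier tails}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $z=1/(48\sigma)$. Lemmas~\ref{lem:identity} and~\ref{lem:evasive} give $\sum_S(1+z)^{|S|}\hat f(S)^2\le2$. Hence $\W^{\ge D+1}[f]\le2(1+z)^{-D-1}$, which is at most $\eps$ for $D=\lfloor\ln(2/\eps)/\ln(1+z)\rfloor$. The last inequality in the theorem follows from $(1+z)^{48}\ge1+1/\sigma$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
In case (a), take the list with one test $g_1\equiv1$ and output $h_1=f$. In case (b), take the indicators of the given sets as tests, each with output $1$, followed by the constant test with output $-1$. Both are $(s/2)$-lists for the uniform distribution. Apply Theorem~\ref{thm:general}, and note that $\ln(1+1/(24s))\ge1/(24s+1)\ge1/(25s)$.
\end{proof}

\subsection{The pointwise bound}

Write $x^S=\prod_{i\in S}x_i$. Every $f$ has a unique expansion $f=\sum_Sa_Sx^S$, with integer coefficients $a_S=D_Sf(0)$.

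\begin{Lem}\label{lem:monomials}
If $s^0(f)\le s$ with $s\ge1$, then $\sum_S|a_S|(6s)^{-|S|}\le2$.
\end{Lem}
\begin{proof}
Identify points with sets. Let
\[
G(y)=\sum_{S\cap y=\emptyset}|D_Sf(y)|(6s)^{-|S|},\qquad G^*=\max_yG(y).
\]
The term $S=\emptyset$ equals $1$. Suppose that $S\ne\emptyset$ is disjoint from $y$ and $D_Sf(y)\ne0$. Then $f$ is not constant on $\{y\cup A:A\subseteq S\}$, so $S$ contains a minimal sensitive block $B$ at $y$. Expanding the derivatives in the directions of $B$ gives $|D_Sf(y)|\le\sum_{A\subseteq B}|D_{S\setminus B}f(y\cup A)|$. Summing over the minimal sensitive blocks $B$ at $y$ that are disjoint from $y$, we get
\[
G(y)\le1+\sum_B(6s)^{-|B|}\sum_{A\subseteq B}G(y\cup A)\le1+G^*\sum_B(3s)^{-|B|}\le1+\frac{G^*}2.
\]
The last step is Lemma~\ref{lem:kraft} with unit weights, $\sigma=s$ and $\theta=1/3$. Hence $G(0)\le G^*\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
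Fix $x$. The function $y\mapsto f(x\oplus y)$ has sensitivity at most $s$, so its monomial coefficients $a_S$ satisfy Lemma~\ref{lem:monomials}. For $\rho\in[0,1]$, let the bits of $y$ be independent with mean $(1-\rho)/2$. Computing $\E[f(x\oplus y)]$ in two ways gives
\[
\sum_k\rho^kf^{=k}(x)=\sum_Sa_S\Big(\frac{1-\rho}2\Big)^{|S|}.
\]
Both sides are polynomials in $\rho$, so the identity holds for $\rho=1+1/(3s)$ as well. There $|1-\rho|/2=1/(6s)$, and the right side has absolute value at most $2$.
\end{proof}

\subsection{Tightness}

The following lemma is proved in Section~\ref{sec:ex}.

\begin{Lem}\label{lem:lower}
Let $p\in(0,1)$, let $s,t\ge1$ be integers, and put $\sigma=ps$. There is a function $f$ with $s^0(f)\le s$, such that $f^{-1}(1)$ is a union of subcubes of codimension $s$, and such that under $\mu_p$:
\begin{itemize}
\item[(i)] $\W^{\ge t}[f]\ge4\,(15(1+1/\sigma))^{-t}$;
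\item[(ii)] if $\sigma\ge8$, then $\W^{\ge t\sigma/2}[f]\ge4\cdot30^{-t}$.
\end{itemize}
\end{Lem}

\begin{Cor}\label{cor:tight}
For all $p\in(0,1)$, all integers $s\ge1$ and all $\eps\le1/50$, some $f$ with $s^0(f)\le s$ satisfies
\[
\deg_\eps(f)\ge\Big\lfloor\frac{\ln(1/\eps)}{25\ln(1+1/(ps))}\Big\rfloor\qquad\text{under }\mu_p.
\]
The lower bound in Theorem~\ref{thm:main} also holds.
\end{Cor}
\begin{proof}
Let $\sigma=ps$. If $\sigma<8$, take $t=\lfloor\ln(1/\eps)/\ln(15(1+1/\sigma))\rfloor$. Then $\deg_\eps(f)\ge t$ by (i), the case $t=0$ being trivial. The claim follows since $15\le(9/8)^{24}\le(1+1/\sigma)^{24}$. If $\sigma\ge8$, take $t=\lfloor\log_{30}(1/\eps)\rfloor\ge\frac12\log_{30}(1/\eps)$. By (ii), $\deg_\eps(f)\ge\sigma\ln(1/\eps)/14$. The claim follows since $1/\ln(1+1/\sigma)\le9\sigma/8$.

Now let $p=1/2$. The examples satisfy both conditions of Theorem~\ref{thm:main}. If $s\ge16$, the second case gives degree $\Omega(s\log(1/\eps))$. If $s<16$, the first case gives $t\ge\lfloor\log_{45}(1/\eps)\rfloor\ge1$, which is again $\Omega(s\log(1/\eps))$.
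\end{proof}

\section{Applications}\label{sec:apps}

\subsection{A switching lemma for lists of low-sensitivity tests}

Section 6.3 of \cite{GSTW} asks whether H\aa stad's lemma can be derived from the study of sensitive trees, and obtains a weaker version assuming a conjecture on tree sensitivity. Explorations give an unconditional proof of a more general statement. H\aa stad's lemma, up to the constant, is the case in which every test is a conjunction of at most $s$ literals.

\begin{Thm}\label{thm:switch}
Let $f$ be computed by a decision list with constant outputs whose tests have sensitivity at most $s$, where $s\ge1$. Let $Q$ be a random subcube in which each coordinate is independently free with probability $\delta$, and is otherwise fixed to a uniform bit. Then for every integer $k\ge1$,
\[
\Pr[\dt(f|_Q)\ge k]\le(24\delta s)^k.
\]
\end{Thm}
\begin{proof}
We may assume that $24\delta s\le1$. View the list as an $(s/2)$-list for the uniform distribution. Suppose that $\dt(f|_Q)\ge k$, and let $S$ be the free set of $Q$. We claim that there are a set $L\subseteq S$ with $|L|\ge k$ and an $r\in\zo^L$ such that every $x\in Q$ with $x_L=r$ starts an exploration with support $L$.

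We use induction on $k$, taking $L=\emptyset$ when $k\le0$. If $k\ge1$, then $f$ is not constant on $Q$, so neither is $g_{j(Q)}$. Take $L_1$ and $r_1$ from Lemma~\ref{lem:step}. By \eqref{eq:dt}, fix $L_1$ to get a subcube $Q'$ with $\dt(f|_{Q'})\ge k-|L_1|$. Induction gives $L_2$ and $r_2$ for $Q'$. From any $x\in Q$ that agrees with $r_1$ and $r_2$, there is a move with support $L_1$ to a point of $Q'$ that agrees with $r_2$. So $L=L_1\cup L_2$ and $r=(r_1,r_2)$ prove the claim.

Let $x$ be a uniform point of $Q$. It agrees with $r$ with probability $2^{-|L|}$. Therefore
\[
\mathbf 1[\dt(f|_Q)\ge k]\le\E_{x\in Q}\ \sum_{X:\ L(X)\subseteq S,\ |L(X)|\ge k}2^{|L(X)|},
\]
where $X$ ranges over explorations from $x$. When $Q$ is random, $x$ is uniform and independent of $S$. Taking expectations gives
\[
\Pr[\dt(f|_Q)\ge k]\le\E_x\sum_{X:\ |L(X)|\ge k}(2\delta)^{|L(X)|}\le(24\delta s)^k\,\E_x\sum_{X\text{ nonempty}}(12s)^{-|L(X)|}.
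\]
The last sum is at most $1$ by Lemma~\ref{lem:few}.
\end{proof}

\subsection{Fourier growth and entropy}

\begin{Cor}
Let $f$ satisfy (a) or (b) of Theorem~\ref{thm:main}. Under the uniform distribution, $\sum_{|S|=k}|\hat f(S)|\le(24s)^k$ for all $k$, and
\[
\sum_S\hat f(S)^2\log_2\frac1{\hat f(S)^2}\le(2\log_2s+O(1))\sum_S|S|\hat f(S)^2.
\]
\end{Cor}
\begin{proof}
The coefficient $\hat f(S)$ is the average of the top Fourier coefficient of $f|_Q$ over the subcubes $Q$ with free set $S$. That coefficient has absolute value at most $1$, and it vanishes unless $f$ is evasive on $Q$. So the first bound follows from Corollary~\ref{cor:rkn}. The proof of \cite[Theorem 6.7]{GSTW} derives the second bound for any Boolean function with $\sum_{|S|=k}|\hat f(S)|\le(Cs)^k$ for all $k$, where $C$ is a constant.
\end{proof}

\subsection{Dependent distributions}

For sparse inputs, independence is not needed, and one polynomial serves for all distributions at once.

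\begin{Cor}
Let $s^0(f)\le s$, where $s\ge1$, and let $P=\sum_{|S|<k}a_Sx^S$ for some $k\ge1$. Let $\delta\le1/(6s)$, and let $\nu$ be any distribution with $\E_\nu[x^S]\le\delta^{|S|}$ for all $S$. Then
\[
\Pr_\nu[f\ne P]\le\E_\nu|f-P|\le(6\delta s)^k.
\]
\end{Cor}
\begin{proof}
The difference $f-P$ takes integer values, and $\E_\nu|f-P|\le\sum_{|S|\ge k}|a_S|\delta^{|S|}$. Apply Lemma~\ref{lem:monomials}, in which the empty set contributes $1$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\alpha=(1-p)^s$ and $m=\lfloor1/\alpha\rfloor$. Take $t$ groups of $m$ blocks, where each block consists of $s$ fresh variables. Let $Z_b$ indicate that block $b$ is all zero. Put $F=\prod_b(1-Z_b)$ and $f=1-2F$. Then $f=1$ exactly when some block is all zero. A flip from $0$ to $1$ can change $f$ only if it lies in the unique all-zero block, so $s^0(f)\le s$.

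The squared Fourier coefficient of $1-Z_b$ is $(1-\alpha)^2$ at $\emptyset$, and $\alpha p^{|R|}(1-p)^{s-|R|}$ at a nonempty subset $R$ of the block. Let $\mathcal H$ be a family of nonempty subsets of a block, and let $\gamma$ be the probability that a $p$-random subset lies in $\mathcal H$. Consider the sets that meet exactly one block in each group, and meet it in a member of $\mathcal H$. Their total Fourier weight in $f$ is
\[
4\big(m\alpha\gamma(1-\alpha)^{2(m-1)}\big)^t\ge4\Big(\frac\gamma{2e^2}\Big)^t\ge4\Big(\frac\gamma{15}\Big)^t,
\]
because $m\alpha\ge1/2$ and $\alpha\le1/m$. For (i), let $\mathcal H$ contain all nonempty sets, so that $\gamma\ge1-e^{-\sigma}\ge\sigma/(1+\sigma)$. For (ii), let $\mathcal H$ contain the sets of size at least $\sigma/2$. Chebyshev's inequality gives $\gamma\ge1-4/\sigma\ge1/2$.
\end{proof}

This function has ordinary sensitivity $\max(s,tm)$, and $m=1$ when $ps<1/2$. So for $ps<1/2$ and degrees up to $s$, our bound is optimal even among functions with $s(f)\le s$.

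The remaining examples are uniform and use the indicator $\Ham_m$ of the Hamming code of length $m=2^r-1\ge3$, as in \cite[Section 7]{GSTW}. The code has minimum distance $3$ and density $1/(m+1)$. Its dual has $m$ nonzero words, all of weight $(m+1)/2$.

\begin{Lem}\label{lem:ham}
The function $f=1-2\Ham_m$ has sensitivity $1$ at every point of $f^{-1}(1)$. However, $\deg_\eps(f)\ge(m+1)/2$ for $\eps=1/(2m)$.
\end{Lem}
\begin{proof}
Each non-codeword is adjacent to exactly one codeword. The coefficient of $f$ at each nonzero dual word has absolute value $2/(m+1)$. So level $(m+1)/2$ has weight $4m/(m+1)^2>\eps$.
\end{proof}

The last example shows that condition (b) is not covered by the earlier hypotheses taken together.

\begin{Lem}
For every $M\ge1$ there is an OR of functions of sensitivity at most $m$ that has sensitivity and CNF width at least $Mm$, and DNF width at least $m(m+1)/2$.
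\end{Lem}
\begin{proof}
Let $g$ take $m$ blocks of $m$ bits, and accept if no block is a codeword. At an accepted input each block has one sensitive coordinate. At a rejected input all sensitive coordinates lie in one block. So $s(g)\le m$. Take the OR of $M$ copies of $g$ on disjoint variables.

If each copy has exactly one codeword, the input is rejected and has $Mm$ sensitive coordinates. This bounds both the sensitivity and the CNF width. A term that forces acceptance must force some copy to accept. It therefore fixes at least $(m+1)/2$ bits in each block of that copy, since any assignment to fewer bits extends to a codeword.
\end{proof}

\section{Open questions}\label{sec:open}

We were not able to obtain \emph{sandwiching} polynomials. Does every function of sensitivity $s$ satisfy $P_-\le f\le P_+$ at all points, for some polynomials of degree $O(s\log(1/\eps))$ with $\E[P_+-P_-]\le\eps$? This would show that $O(s\log(1/\eps))$-wise independence fools such functions. Huang's theorem gives degree $s^2$.

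Our two hypotheses are handled by different kinds of moves. Is every function of directed sensitivity $s$ computed by a decision list with constant outputs whose tests have sensitivity $O(s)$?

Finally, what is the best constant in Theorem~\ref{thm:general}? For the function $F$ of Section~\ref{sec:ex},
\[
\sum_S(1+z)^{|S|}\hat F(S)^2=\big(1-2\alpha+\alpha(1+pz)^s\big)^{tm},
\]
which is unbounded in $t$ once $(1+pz)^s>2$. Letting $s\to\infty$ shows that $1/48$ cannot be replaced by any number larger than $\ln2$, even if the bound $2$ is replaced by another constant.

\begin{thebibliography}{GNSTW16}

\bibitem[BT17]{BT} M.~Bun and J.~Thaler. A nearly optimal lower bound on the approximate degree of $\mathsf{AC}^0$. In \emph{FOCS}, 2017.

\bibitem[CG26]{CG} S.~Chakraborty and A.~G\'al. Nearly tight bounds on the block number of Boolean functions in terms of sensitivity. In \emph{MFCS}, 2026. ECCC TR26-010.

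\bibitem[DFH24]{DFH} I.~Dinur, Y.~Filmus and P.~Harsha. Sparse juntas on the biased hypercube. \emph{TheoretiCS}, 2024. arXiv:1711.09428.

\bibitem[FM26]{FM} Y.~Filmus and D.~Minzer. On the proof of Friedgut's DNF conjecture. arXiv:2611.40054, 2026.

\bibitem[GNSTW16]{GNSTW} P.~Gopalan, N.~Nisan, R.~A. Servedio, K.~Talwar and A.~Wigderson. Smooth Boolean functions are easy: efficient algorithms for low-sensitivity functions. In \emph{ITCS}, 2016.

\bibitem[GSTW16]{GSTW} P.~Gopalan, R.~A. Servedio, A.~Tal and A.~Wigderson. Degree and sensitivity: tails of two distributions. arXiv:1604.07432, 2016.

\bibitem[H\aa s86]{Hastad} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. In \emph{STOC}, 1986.

\bibitem[Hua19]{Huang} H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Annals of Mathematics}, 190:949--955, 2019.

\bibitem[KK04]{KK} C.~Kenyon and S.~Kutin. Sensitivity, block sensitivity, and $\ell$-block sensitivity of Boolean functions. \emph{Information and Computation}, 189:43--53, 2004.

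\bibitem[KLMY21]{KLMY} A.~Knop, S.~Lovett, S.~McGuire and W.~Yuan. Log-rank and lifting for AND-functions. In \emph{STOC}, 2021. arXiv:2010.08994.

\bibitem[LMN93]{LMN} N.~Linial, Y.~Mansour and N.~Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{Journal of the ACM}, 40:607--620, 1993.

\bibitem[LTZ18]{LTZ} S.~Lovett, A.~Tal and J.~Zhang. The robust sensitivity of Boolean functions. In \emph{SODA}, 2018. ECCC TR16-161.

\bibitem[Man95]{Mansour} Y.~Mansour. An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution. \emph{Journal of Computer and System Sciences}, 50:543--550, 1995.

\bibitem[PPZ97]{PPZ} R.~Paturi, P.~Pudl\'ak and F.~Zane. Satisfiability coding lemma. In \emph{FOCS}, 1997.

\bibitem[Raz95]{Razborov} A.~A. Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In \emph{Feasible Mathematics II}, Birkh\"auser, 1995.

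\bibitem[Tal17]{Tal} A.~Tal. Tight bounds on the Fourier spectrum of $\mathsf{AC}^0$. In \emph{CCC}, 2017.

\end{thebibliography}

\end{document}
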